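\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\MI}{\mathcal I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\title{On the Minimax Rate of Sliced Inverse Regression}
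\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a $d$-dimensional central space from $n$ observations of a $p$-dimensional Gaussian predictor with $s\ge 2d$ active coordinates. Let $\lambda$ be a lower bound on the $d$-th eigenvalue of $\Cov(\E[X\mid Y])$, let $K$ be the number of slices in the weak sliced stable condition, and put $\Gamma=ds+s\log(ep/s)$. Huang, Tian and Lin proved the minimax lower bound $\min\{1,\Gamma/(n\lambda)\}$ when $\lambda\lesssim d^{-8.1}$. We show that the minimax risk is of order
\[
\min\Big\{d,\ \frac{\Gamma}{n\lambda}+\frac{\Gamma K}{n^2\lambda^2}+\frac{\Gamma K^4}{n^5\lambda^2}\Big\}.
\]
For $d\lesssim K\le n$ this holds for all $\lambda\lesssim\min\{1,(\log K)/d\}$. Up to constant factors in the endpoints, these are all the values for which the model class is nonempty. For $\lambda\lesssim1/d$ the formula also holds when $K>n$. The upper bound needs no restriction on the sample size and no bound on the condition number of the signal.
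\end{abstract}

\section{Introduction}

Sufficient dimension reduction (SDR) looks for the smallest subspace of $\R^p$ onto which a predictor $X$ can be projected without losing information about a response $Y$. This subspace is the \emph{central space}, and its dimension $d$ is the \emph{structural dimension}. In the multiple-index model
\begin{equation}\label{eq:model}
Y=f(B^\top X,\epsilon),\qquad B\in\R^{p\times d},
\end{equation}
with $f$ unknown and $\epsilon$ independent of $X$, the target is the column space of $B$. Sliced inverse regression (SIR), due to \citet{li91}, recovers it from $\Lambda=\Cov(\E[X\mid Y])$, which it estimates by averaging $X$ over slices of the range of $Y$. The $d$-th eigenvalue of $\Lambda$ is called the generalized signal-to-noise ratio (gSNR).

The early theory of SIR kept $p$ and $d$ fixed. \citet{hc92} obtained root-$n$ asymptotics with two observations per slice, and \citet{h99} replaced slices by nearest neighbours. In high dimensions, \citet{lzl18} found that SIR is consistent exactly when $p/n\to0$. For models with $s$ active predictors and gSNR at least $\lambda$, \citet{llhl21} proposed the rate $\min\{d,\Gamma/(n\lambda)\}$, where
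\begin{equation}\label{eq:Gamma}
\Gamma=ds+s\log(ep/s).
\end{equation}
They proved its optimality for single-index models and for fixed $d$ and $\lambda$. The minimax results of \citet{tsy20} and \citet{zwc23} also keep $d$ fixed.

The closest work to ours is \citet{htl23}, abbreviated HTL below. To our knowledge it contains the strongest results for diverging $d$. HTL introduce the weak sliced stable condition, under which $K$ slices capture a fixed fraction of the variance of $\E[X\mid Y]$ in every direction. Their Theorems 4 and 5 give the lower bound $\min\{1,\Gamma/(n\lambda)\}$, provided that $\lambda\lesssim d^{-8.1}$. Their Theorems 6 and 8 give matching upper bounds when $K\asymp d$, $\lambda_1(\Lambda)\lesssim\lambda$, and
\begin{equation}\label{eq:old}
\Gamma+d^3+d^2\log(nd)\ \lesssim\ n\lambda\ <\ e^{s}.
\end{equation}
They also show that for $K\asymp d$ the largest possible gSNR is of order $(\log d)/d$. The range between $d^{-8.1}$ and $(\log d)/d$ was thus left open. So was the effect of $K$, which can be exponential in $d$.

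\subsection{Major contributions}

Our results are stated in terms of
\begin{equation}\label{eq:Psi}
\Psi=\frac{\Gamma}{n\lambda}+\frac{\Gamma K}{n^2\lambda^2}+\frac{\Gamma K^4}{n^5\lambda^2}.
\end{equation}

The first contribution removes the low-signal restriction. We prove the lower bound $\min\{d,\Gamma/(n\lambda)\}$ whenever $\lambda\lesssim\min\{1,(\log K)/d\}$, and the class is empty when $\lambda$ is of larger order. The cap $1$ is also replaced by the correct cap $d$. For $K\asymp d$, this shows that the rate proposed by \citet{llhl21} is the minimax rate at every sample size and every feasible order of the gSNR (Corollary~\ref{cor:Kd}).

The second contribution is the dependence on $K$. The rate $\Gamma/(n\lambda)$ is correct for $K\lesssim n\lambda$. For larger $K$, ignorance of $f$ has a price that no estimator can avoid, given by the last two terms of $\Psi$ (Theorem~\ref{thm:lower}). We obtain these terms by placing priors on $f$.

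The third contribution is an estimator with risk $O(\min\{d,\Psi\})$ for all values of the parameters (Theorem~\ref{thm:upper}). It requires neither \eqref{eq:old} nor a bound on $\lambda_1(\Lambda)/\lambda$, and the covariance of $X$ is unknown.

The bounds match if $K\le n$, and they match for every $K$ if $\lambda\lesssim1/d$. We do not determine the rate when $K\gg n$ and $\lambda\gg1/d$ hold together. There our bounds differ by a factor of at most $(K/n)^3$.

\subsection{Organization of the paper}

Section~\ref{sec:class} defines the model class and finds the feasible range of the gSNR. Section~\ref{sec:lower} states the lower bound and outlines its proof. Section~\ref{sec:upper} gives the estimator and the optimal rates, and Section~\ref{sec:disc} lists open questions. Complete proofs are in the appendices. The standard results we use are stated in Appendix~\ref{app:facts} as (F1)--(F5).

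\subsection{Notation}

We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, $\langle A,D\rangle=\Tr(A^\top D)$, and $\|B\|_0$ for the number of nonzero rows of $B$. The set of $m\times d$ matrices with orthonormal columns is $\mathbb O(m,d)$. Bold $\bX$ and $\bZ$ are the matrices with rows $X_i^\top$ and $Z_i^\top$. Mutual information is $\MI(\cdot\,;\cdot)$, and $[m]=\{1,\dots,m\}$.

Constants $M\ge1$, $\tau>1$ and $\gamma\in(0,1/2]$ are fixed throughout. The constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $M$ and $\tau$. We always assume $2d\le s\le p$. The case $s=p$ is the model without sparsity, where $\Gamma\asymp dp$.

\section{SIR under the weak sliced stable condition}\label{sec:class}

\subsection{The model class}

\begin{definition}[HTL, Definition 2]\label{def:wssc}
A continuous curve $m(y)$ satisfies the \emph{weak $(K,\tau)$-sliced stable condition} (WSSC) if
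\[
\frac1H\sum_{h=1}^H\var\big(\beta^\top m(Y)\mid Y\in\mathcal S_h\big)\le\frac1\tau\var\big(\beta^\top m(Y)\big)
\]
for every vector $\beta$, every $H\ge K$, and every partition of $\R$ into intervals $\mathcal S_1,\dots,\mathcal S_H$ whose probabilities lie in $[(1-\gamma)/H,(1+\gamma)/H]$.
\end{definition}

\begin{definition}\label{def:class}
The class $\mathfrak M_s(p,d,\lambda,K)$ consists of the laws of $(X,Y)$ such that:
\begin{enumerate}
\item $X\sim N(0,\Sigma)$ with $\|\Sigma\|\vee\|\Sigma^{-1}\|\le M$;
\item \eqref{eq:model} holds with $\epsilon\sim N(0,1)$, $B^\top\Sigma B=I_d$ and $\|B\|_0\le s$, and $Y$ has no atoms;
\item $\lambda_d(\Lambda)\ge\lambda$;
\item the central curve $\E[X\mid Y=y]$ satisfies the WSSC with parameters $(K,\tau)$.
\end{enumerate}
\end{definition}

Atoms are excluded because they can make Definition~\ref{def:wssc} vacuous. We use the same loss as HTL and write
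\[
L(\wh B,B)=\|\wh B\wh B^\top-BB^\top\|_F^2,\qquad
\mathcal R^*=\inf_{\wh B}\ \sup_{\mathfrak M_s(p,d,\lambda,K)}\E\,L(\wh B,B),
\]
where $\wh B\in\R^{p\times d}$ is computed from $n$ independent observations.

\subsection{The feasible range of the gSNR}

The next bound is essentially Theorem 2 of HTL together with the entropy bound behind it. We include a short proof.

\begin{proposition}\label{prop:range}
If $\mathfrak M_s(p,d,\lambda,K)$ is nonempty, then $K>d$ and
$\displaystyle\lambda\le M\min\Big\{1,\frac{2\tau}{\tau-1}\cdot\frac{\log K}{d}\Big\}$.
\end{proposition}

\section{Lower bound for sufficient dimension reduction}\label{sec:lower}

\subsection{Minimax lower bound}

\begin{theorem}[Minimax lower bound]\label{thm:lower}
There are constants $C_0,c_0>0$, depending only on $\tau$, with the following property. Suppose that
\begin{equation}\label{eq:range}
K\ge C_0d\qquad\text{and}\qquad 0<\lambda\le c_0\min\{1,(\log K)/d\}.
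\end{equation}
Then for every $n\ge1$,
\begin{equation}\label{eq:low1}
\mathcal R^*\gtrsim\min\Big\{d,\ \frac{\Gamma}{n\lambda}+\frac{\Gamma K}{n^2\lambda^2}\Big\}.
\end{equation}
If in addition $\lambda\le c_0/d$, then
\begin{equation}\label{eq:low2}
\mathcal R^*\gtrsim\min\Big\{d,\ \frac{\Gamma K^4}{n^5\lambda^2}\Big\}.
\end{equation}
Both bounds hold for the subclass in which $\Sigma=I_p$ and $\lambda_1(\Lambda)\le768\lambda$.
\end{theorem}

By Proposition~\ref{prop:range}, both conditions in \eqref{eq:range} are necessary up to the constants. With $\tau=32$ and $K=\lceil C_0d\rceil$, our class is contained in the lower-bound classes of HTL, so \eqref{eq:low1} strengthens their Theorems 4 and 5.

\begin{remark}
Letting $K\to\infty$ in \eqref{eq:low1} gives $\mathcal R^*\asymp d$ for every $n$ and every $\lambda\le c_0$. Uniformly consistent estimation therefore requires a quantitative bound on $K$, even when the gSNR is a constant.
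\end{remark}

\subsection{Sketch of proof}

We take two devices from HTL. The response is a discrete label plus uniform noise, and it depends on $B^\top X$ only after Gaussian noise has been added. Their restriction $\lambda\lesssim d^{-8.1}$ comes from a Taylor expansion of the KL-divergence. We replace the expansion by an information inequality that has no remainder and also applies to mixtures over $f$.

A \emph{link} is a conditional law of $Y$ given $Z\sim N(0,I_d)$. Call it \emph{admissible} if $Y$ has no atoms and takes values in $N\le K/(12\tau)$ disjoint compact intervals, and the index $W$ of the interval containing $Y$ satisfies
\begin{equation}\label{eq:adm}
Y\perp\!\!\!\perp Z\mid W,\qquad \frac1{2N}\le\P(W=k)\le\frac2N,\qquad
4\lambda I_d\preceq\Cov(\E[Z\mid W])\preceq1536\lambda I_d.
\end{equation}
Let $\delta\in(0,1]$ and let $\Theta\in\mathbb O(p-d,d)$ have $\|\Theta\|_0\le s-d$. Split $X\sim N(0,I_p)$ into $X'\in\R^d$ and $X''\in\R^{p-d}$, and put
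\begin{equation}\label{eq:constr}
Z=\tfrac12X'+\tfrac\delta2\,\Theta^\top X''+\tfrac12\sqrt{3-\delta^2}\;g,\qquad
B=\frac1{\sqrt{1+\delta^2}}\begin{pmatrix}I_d\\ \delta\Theta\end{pmatrix},
\end{equation}
where $g\sim N(0,I_d)$ is independent of $X$. Then $Z\sim N(0,I_d)$. Embeddings of this kind were used for PCA by \citet{vl13}.

\begin{proposition}\label{prop:member}
If $Y$ is drawn from $Z$ in \eqref{eq:constr} by an admissible link, then the law of $(X,Y)$ lies in $\mathfrak M_s(p,d,\lambda,K)$ with index matrix $B$, and $\lambda_1(\Lambda)\le768\lambda$.
\end{proposition}

The lower left block of $BB^\top$ is $\delta\Theta/(1+\delta^2)$. Rescaling the same block of $\wh B\wh B^\top$ gives an estimator $\wh\Theta$ with
\begin{equation}\label{eq:block}
L(\wh B,B)\ge\tfrac14\delta^2\|\wh\Theta-\Theta\|_F^2 .
\end{equation}

\begin{proposition}\label{prop:reduce}
Let $(X_i,Z_i)_{i\le n}$ be independent copies of \eqref{eq:constr}, and let $O$ be drawn from $\bZ$ by a Markov kernel that does not depend on $\Theta$ or $\delta$. Suppose that $\MI(\bZ;O)\le d\mathcal J$. Then there are a value $\delta^2\asymp\min\{1,\Gamma/(d\mathcal J)\}$ and a prior on $\Theta$ under which every randomized estimator based on $(\bX,O)$ has $\E\|\wh\Theta-\Theta\|_F^2\ge d/2$.
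\end{proposition}

The kernel may choose a link at random and then apply it to all $n$ observations. It remains to find priors on admissible links that reveal little about $\bZ$.

For \eqref{eq:low1}, the label is drawn using a random code with about $K$ words, in the spirit of soft covering \citep{w75,c13}. The responses then satisfy
\begin{equation}\label{eq:info1}
\MI(\bZ;Y_1,\dots,Y_n)\lesssim d\,\big(1+\min\{n\lambda,\ n^2\lambda^2/K\}\big).
\end{equation}
The factor $n^2/K$ counts the pairs of observations that share a label.

For \eqref{eq:low2}, Ramsey's theorem reduces the responses to their rank vector $R$. This device is familiar from the study of comparison algorithms \citep{msm85}. We then use a link whose central curve changes sign between paired slices, so that one or two observations in a pair of slices reveal nothing. When $K\gg n$ this gives
\begin{equation}\label{eq:info2}
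\MI(\bZ;R)\lesssim d\,\big(1+n^5\lambda^2/K^4\big).
\end{equation}

\section{Minimax optimal rates}\label{sec:upper}

\subsection{Upper bound}

We first define an estimator $\wh V$ from a sample of size $n\ge d\vee6$. Let $R_i$ be the rank of $Y_i$, and set
\begin{equation}\label{eq:weights}
H=K\wedge n,\qquad a=H/n,\qquad q=1-a,\qquad A_{ij}=q^{|R_i-R_j|-1}\ \ (i\ne j),\qquad A_{ii}=0,
\end{equation}
with $0^0=1$. Up to scaling, $\bX^\top A\bX$ is a smoothed SIR matrix with about $H$ slices and with the diagonal terms removed. For $K\ge n$ it pairs adjacent observations only, much as in \citet{hc92} and \citet{h99}.

Let $\mathcal D$ be the set of nonzero symmetric $p\times p$ matrices with rank at most $2d$ and at most $2s$ nonzero rows. Define a norm on symmetric matrices by
\[
\|S\|_\circ=\sup_{D\in\mathcal D}\frac{|\langle S,D\rangle|}{\sqrt{n\Gamma}\,\|D\|_F+\Gamma\|D\|}.
\]
Let $\wh\Sigma$ minimize $\|\bX^\top\bX-n\wh\Sigma\|_\circ$ over symmetric matrices with spectrum in $[1/M,M]$. Let $\wh V$ solve
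\begin{equation}\label{eq:est}
\max_V\ \Tr(V^\top\bX^\top A\bX V)\quad\text{subject to}\quad V\in\R^{p\times r},\ \ 0\le r\le d,\ \ V^\top\wh\Sigma V=I_r,\ \ \|V\|_0\le s.
\end{equation}

The final estimator computes $\wh V_1,\wh V_2,\wh V_3$ from three disjoint subsamples of size $\lfloor n/3\rfloor$. It finds the closest pair among the matrices $\wh V_i\wh V_i^\top$ in Frobenius norm, and takes $\wh B$ to be one of the two corresponding $\wh V_i$, padded with zero columns. This is the median device of \citet{ny83}. If $\lfloor n/3\rfloor<d\vee6$, we take $\wh B=0$. The procedure does not use $\lambda$.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $n$ and all parameters for which the class is nonempty,
\[
\sup_{\mathfrak M_s(p,d,\lambda,K)}\E\,L(\wh B,B)\lesssim\min\{d,\Psi\}.
\]
\end{theorem}

The proof uses the WSSC only for the partition into $K$ slices of equal probability.

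\subsection{Optimal rates}

The third term of $\Psi$ is at most the second when $K\le n$. Theorems~\ref{thm:lower} and~\ref{thm:upper} therefore give the following result.

\begin{theorem}[Minimax optimal rate]\label{thm:rate}
Assume \eqref{eq:range}. If $K\le n$, or if $\lambda\le c_0/d$, then
\[
\mathcal R^*\asymp\min\Big\{d,\ \frac{\Gamma}{n\lambda}+\frac{\Gamma K}{n^2\lambda^2}+\frac{\Gamma K^4}{n^5\lambda^2}\Big\}.
\]
\end{theorem}

The three terms dominate for $K\le n\lambda$, for $n\lambda\le K\le n$, and for $K\ge n$, respectively. The first two have the form known from sparse PCA \citep{cmw13} and from singular subspace estimation \citep{cz18}, with the $K$ slice means playing the role of the columns of a noisy low-rank matrix. The third shows that estimation remains possible with more slices than observations. For fixed $p$, $d$ and $\lambda\le c_0/d$, the minimax risk tends to zero if and only if $K=o(n^{5/4})$.

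\begin{corollary}\label{cor:Kd}
Assume \eqref{eq:range} and $K\le C_1d$. Then for every $n\ge1$, with constants that may also depend on $C_1$,
\[
\mathcal R^*\asymp\min\Big\{d,\ \frac{ds+s\log(ep/s)}{n\lambda}\Big\}.
\]
\end{corollary}

\begin{proof}
The lower bound follows from \eqref{eq:low1}. If $n\lambda\le K$, then $\Gamma/(n\lambda)\gtrsim d$ and the upper bound $O(d)$ suffices. Otherwise $K<n\lambda\lesssim n$, and $\Psi\lesssim\Gamma/(n\lambda)$.
\end{proof}

\section{Discussions}\label{sec:disc}

HTL explain the poor behaviour of SIR for large $d$ by the decay of the gSNR. Corollary~\ref{cor:Kd} shows that the sample size $\Gamma/\lambda$ is needed however slow that decay is. Theorem~\ref{thm:rate} identifies a second obstacle. For the risk to be a small constant, $n$ must also be at least of order $\sqrt{\Gamma K}/\lambda$. Thus a central curve that needs exponentially many slices forces an exponential sample size, even at constant gSNR.

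Several questions remain.
\begin{itemize}
\item When $K\gg n$ and $\lambda\gg1/d$, we have only the lower bound \eqref{eq:low1} and the upper bound $\min\{d,\Psi\}$. The link used for \eqref{eq:low2} cannot have gSNR of larger order than $1/d$.
\item There is a constant-factor gap between \eqref{eq:range} and the feasibility bounds of Proposition~\ref{prop:range}. We also do not treat $s<2d$.
\item Our estimator assumes that $K$ is known, and it is not computationally efficient. Adaptation to $K$ and efficient algorithms are left open.
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:range}}

Put $Z=B^\top X\sim N(0,I_d)$ and $\Lambda_z=\Cov(\E[Z\mid Y])$. We have $\E[X\mid Y]=\Sigma B\,\E[Z\mid Y]$, and $\Sigma B$ has rank $d$ with $\|\Sigma B\|^2\le M$. Hence $\E[Z\mid Y]$ satisfies the WSSC, and
\begin{equation}\label{eq:Lz}
(\lambda/M)I_d\preceq\Lambda_z\preceq I_d .
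\end{equation}
Let $W$ index the $K$ slices of equal probability. The WSSC and the law of total variance give
\begin{equation}\label{eq:sliced}
\Cov(\E[Z\mid W])\succeq(1-1/\tau)\Lambda_z .
\end{equation}
The left side has rank at most $K-1$, so $K>d$. For $\mu=\E[Z\mid W=k]$, Jensen's inequality gives
$e^{\|\mu\|^2}\le\E[e^{\mu^\top Z}\mid W=k]\le Ke^{\|\mu\|^2/2}$. Thus $\|\mu\|^2\le2\log K$. Taking traces in \eqref{eq:sliced} finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Proof of Proposition~\ref{prop:member}}

We have $Z=\rho B^\top X+\sqrt{1-\rho^2}\,g$ with $\rho^2=(1+\delta^2)/4\in[1/4,1/2]$. So the law of $Y$ given $X$ depends only on $B^\top X$, and the conditional quantile transform puts $Y$ in the form \eqref{eq:model}. Also $\|B\|_0\le s$ and $\E[X\mid Y]=\rho B\,\E[Z\mid W]$. By \eqref{eq:adm}, the nonzero eigenvalues of $\Lambda$ lie in $[\lambda,768\lambda]$.

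The central curve is constant on each of the $N$ intervals, and we extend it continuously across the gaps. Let $g_k$ be the value of $\beta^\top\E[X\mid Y]$ on the $k$-th interval, so that $\E g_W=0$. Take a partition as in Definition~\ref{def:wssc}, and call a slice \emph{mixed} if it shares positive mass with two or more of the intervals. Other slices have conditional variance zero. Each interval shares positive mass with at most two mixed slices. Therefore
\[
\frac1H\sum_h\var(g_W\mid Y\in\mathcal S_h)
\le\frac{\E[g_W^2;\ Y\text{ is in a mixed slice}]}{1-\gamma}
\le\frac{2(1+\gamma)}{(1-\gamma)H}\sum_kg_k^2
\le\frac{12N}{H}\,\E g_W^2 .
\]
Since $12N/H\le1/\tau$, the WSSC holds. \qed

\subsection{Proof of Proposition~\ref{prop:reduce}}

\paragraph{Step 1: an information inequality.}
We claim that for every prior on $\Theta$,
\begin{equation}\label{eq:key}
\MI(\Theta;\bX,O)\le\tfrac12\delta^2\,\MI(\bZ;O).
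\end{equation}
This is related to the decay of Fisher information along the Ornstein--Uhlenbeck semigroup \citep{bgl14}, but it has a direct proof.

The matrix $\bG=\bX''\Theta$ is standard Gaussian and independent of $\bX'$. Given $(\bX',\bG)$, the observation $O$ is independent of $(\Theta,\bX'')$. As $\Theta$ is independent of $\bX$,
\[
\MI(\Theta;\bX,O)=\MI(\Theta;O\mid\bX)\le\MI(\Theta,\bX'';O\mid\bX')=\MI(\bG;O\mid\bX').
\]
Let $m=\lfloor3/\delta^2\rfloor\ge2/\delta^2$. Take independent standard Gaussian matrices $\bX',\bG_0,\dots,\bG_m$, put
\[
\bZ=\tfrac12\bX'+\tfrac\delta2(\bG_1+\dots+\bG_m)+\tfrac12\sqrt{3-m\delta^2}\;\bG_0,
\]
and draw $O$ from $\bZ$ by the given kernel. For each $j\in[m]$, the triple $(\bX',\bG_j,O)$ has the law of $(\bX',\bG,O)$. By (F1) and data processing,
\[
m\,\MI(\bG;O\mid\bX')\le\MI(\bG_1,\dots,\bG_m;O\mid\bX')\le\MI(\bZ;O).
\]
This proves \eqref{eq:key}.

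\paragraph{Step 2: two priors.}
Write $\iota=\MI(\Theta;\bX,O)$ and let $\bar\Theta$ be the posterior mean. The Bayes risk is $d-\E\|\bar\Theta\|_F^2$. We find a prior and an absolute constant $c_1$ such that $\iota\le c_1\Gamma$ implies $\E\|\bar\Theta\|_F^2\le d/2$.

Suppose first that $p<16s$ or $d\ge\log(ep/s)$, so that $\Gamma\lesssim ds$. Put $r=s-d\ge d$. Let $G$ be an $r\times d$ standard Gaussian matrix, and let $\Theta$ be its polar factor, padded with zero rows. By rotation invariance $\E[G\mid\Theta]=\mu\Theta$ on the first $r$ rows, where $\mu=\E\|G\|_*/d$ and $\|\cdot\|_*$ is the nuclear norm. We have $\|G\|_F^2\le\|G\|_*\|G\|$, $\E\|G\|_F\ge\sqrt{2rd/\pi}$ and $\E\|G\|\le2\sqrt r$. The Cauchy--Schwarz inequality then gives $\mu\ge\sqrt r/\pi$.

By Jensen's inequality, $\E e^{\langle D,\Theta\rangle}\le\exp(\|D\|_F^2/(2\mu^2))$ for every fixed $D$. Apply the variational inequality in (F1) to the posterior and the prior, with $D=\mu^2\bar\Theta$. Averaging over the data yields
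\[
\E\|\bar\Theta\|_F^2\le2\iota/\mu^2\le4\pi^2\iota/s,
\]
which is at most $d/2$ if $\iota\le ds/(8\pi^2)$.

In the remaining case $\Gamma\le2s\log(ep/s)$. Put $t=\lfloor s/d\rfloor-1$ and $r=\lfloor p/s\rfloor\ge16$. Then $s/3\le dt\le s-d$ and $dtr\le p-d$. Form $dt$ disjoint groups of $r$ rows, and assign $t$ groups to each column. In each group choose one row uniformly and independently, and put $t^{-1/2}$ in that row and the assigned column. All other entries of $\Theta$ are zero.

Let $\pi_b$ be the posterior law of the choice in group $b$. Then $\|\bar\Theta\|_F^2\le t^{-1}\sum_b\max_j\pi_b(j)$. Fano's inequality and superadditivity, both in (F1), give
\[
\E\|\bar\Theta\|_F^2\le\frac{\iota+dt\log2}{t\log r}\le\frac{\iota}{t\log r}+\frac d4 .
\]
This is at most $d/2$ if $\iota\le\frac14dt\log r$, and $dt\log r\gtrsim\Gamma$.

Finally, take $\delta^2=\min\{1,2c_1\Gamma/(d\mathcal J)\}$ and apply \eqref{eq:key}. \qed

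\subsection{Proof of \eqref{eq:low1}}

Put $N=\lfloor K/(12\tau)\rfloor$ and $\eps^2=256\pi\lambda$. By taking $C_0$ large and $c_0$ small, we may assume that $N/d$ exceeds any given absolute constant, and that
\begin{equation}\label{eq:epsN}
\eps\le1/2,\qquad e^{d\eps^2}\le N^{1/16}.
\end{equation}
Let $V=(v_1,\dots,v_N)$ consist of independent uniform points of $\{\pm1\}^d$. Write $\xi=\sgn(Z)\in\{\pm1\}^d$, and let $\Av$ denote the average over $\xi$. Define
\[
h_k(\xi)=\prod_{j=1}^d(1+\eps v_{kj}\xi_j),\qquad \bar h=\frac1N\sum_kh_k,\qquad
\P(W=k\mid Z,V)=\frac{1+h_k(\xi)}{N(1+\bar h(\xi))}.
\]
Let $Y$ be $W$ plus an independent uniform variable on $[0,1/2]$. Note that $\Av(h_k)=1$ and $\Av(\xi h_k)=\eps v_k$. For fixed $\xi$, the $h_k(\xi)$ are i.i.d.\ with mean $1$, second moment $(1+\eps^2)^d$, and fourth moment at most $e^{6d\eps^2}$.

\paragraph{Step 1: the link is admissible with probability at least $1/2$.}
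Let $p_k=\P(W=k\mid V)$. For every $V$, Jensen's inequality gives
\[
\tfrac12\le\Av\big(1/(1+\bar h)\big)\le Np_k\le\Av(1+h_k)=2 .
\]
Let $\mu_k=\E[\xi\,1\{W=k\}\mid V]$. Write $1/(1+\bar h)=\frac12+\eta$, so that $|\eta|\le|\bar h-1|/2$. Then
\[
N\mu_k=\tfrac\eps2v_k+2\Av(\xi\eta)+e_k,\qquad e_k=\Av\big(\xi\eta\,(h_k-1)\big).
\]
Since $\sum_k\mu_k=0$, subtracting the averages over $k$ gives
\begin{equation}\label{eq:muk}
N\mu_k=\tfrac\eps2(v_k-\bar v)+(e_k-\bar e).
\end{equation}

Let $\mathcal G$ be the Gram matrix of the functions $h_k-1$, so that $\mathcal G_{kl}=\prod_j(1+\eps^2v_{kj}v_{lj})-1$. For a unit vector $u$ we have $\Av((u^\top\xi)^4)\le3$, and hence
\[
\frac1N\sum_k(u^\top e_k)^2\le\frac{\|\mathcal G\|}{N}\Av\big((u^\top\xi)^2\eta^2\big)\le\frac{\sqrt3\,\|\mathcal G\|_F}{N}\Av(\eta^4)^{1/2}.
\]
For $k\ne l$, $\E\mathcal G_{kl}^2=(1+\eps^4)^d-1\le d\eps^4e^{d\eps^2}$. Also $0\le\mathcal G_{kk}\le d\eps^2e^{d\eps^2}$. As $N\ge d$, we get $\E\|\mathcal G\|_F^2\le2N^2d\eps^4e^{2d\eps^2}$. The fourth moment formula for an i.i.d.\ average gives
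\[
\E\Av(\eta^4)\le\frac{3\,\E(h_1-1)^4}{16N^2}\le\frac{e^{6d\eps^2}}{N^2}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:epsN},
\[
\E\sup_{\|u\|=1}\frac1N\sum_k(u^\top e_k)^2\le\sqrt6\,\eps^2e^{4d\eps^2}\frac{\sqrt d}{N}\le\sqrt6\,\eps^2N^{-1/4}.
\]
So with probability at least $3/4$, the matrix with columns $(e_k-\bar e)/\sqrt N$ has norm at most $\eps/8$.

By (F4) and $\E\|\bar v\|^2=d/N$, the matrix with columns $(v_k-\bar v)/\sqrt N$ has all $d$ singular values in $[1/2,2]$ with probability at least $3/4$. On the intersection of these two events, \eqref{eq:muk} shows that $N\sum_k\mu_k\mu_k^\top$ has spectrum in $[\eps^2/64,81\eps^2/64]$.

Since $\E[Z\mid\xi]=\sqrt{2/\pi}\,\xi$, for fixed $V$ we have
\[
\Cov(\E[Z\mid W])=\frac2\pi\sum_k\frac{\mu_k\mu_k^\top}{p_k}.
\]
Its spectrum lies in $\frac2\pi[\eps^2/128,3\eps^2]=[4\lambda,1536\lambda]$. Thus the event $\mathcal E$ that the link is admissible has probability at least $1/2$. Our prior is the law of $V$ conditioned on $\mathcal E$.

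\paragraph{Step 2: comparison with a mixture model.}
Let $P_V$ be the law of $(\xi,W)$ given $V$. Let $Q_V$ be the law under which $W$ is uniform and, given $W=k$, the vector $\xi$ has density $(1+h_k)/2$ with respect to the uniform law. Then $dP_V/dQ_V=2/(1+\bar h)$, and $\xi$ is uniform under $P_V$. Using $\log x\le x-1$ and $\Av(\bar h)=1$,
\[
\KL(P_V\|Q_V)\le\Av\Big(\frac{1-\bar h}{1+\bar h}\Big)=\Av\Big(\frac{(1-\bar h)^2}{2(1+\bar h)}\Big)\le\tfrac12\Av\big((1-\bar h)^2\big).
\]
Moreover, $\E\Av((1-\bar h)^2)=((1+\eps^2)^d-1)/N\le d\eps^2/\sqrt N$.

Let $\bar P$ be the mixture of $P_V^{\otimes n}$ under the conditioned prior, and $\bar Q$ the mixture of $Q_V^{\otimes n}$ under the unconditioned prior. The chain rule and data processing give
\begin{equation}\label{eq:PQ}
\KL(\bar P\|\bar Q)\le\log2+nd\eps^2/\sqrt N .
\end{equation}

\paragraph{Step 3: proof of \eqref{eq:info1}.}
For a label vector $w\in[N]^n$, let $\bar P_w$ and $\bar Q_w$ be the conditional laws of $(\xi_1,\dots,\xi_n)$. Let $\mathsf U$ be the uniform law and $q_w=d\bar Q_w/d\mathsf U$. By (F1),
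\begin{equation}\label{eq:tri}
\KL(\bar P_w\|\mathsf U)=\KL(\bar P_w\|\bar Q_w)+\E_{\bar P_w}\log q_w\le2\KL(\bar P_w\|\bar Q_w)+\log\E_{\mathsf U}q_w^2 .
\end{equation}
Under $\bar Q$ the labels are independent of $V$. Let $n_k$ be the number of times $k$ occurs in $w$, and let $\Pi=\prod_{j\le d}(1+\eps^2\sigma_j)$ with independent fair signs $\sigma_j$. Squaring $q_w$ by means of two independent copies of $V$ gives
\[
\E_{\mathsf U}q_w^2=\prod_k\E\big(\tfrac34+\tfrac14\Pi\big)^{n_k}\le\prod_k\E\,\Pi^{n_k}.
\]
The inequality holds by convexity and because $\E\,\Pi^m\ge1$. Since $\binom m{2j}\le\binom m2^j/j!$,
\[
\E(1+\eps^2\sigma_1)^m=\sum_{j\ge0}\binom m{2j}\eps^{4j}\le\exp\Big(\min\Big\{m\eps^2,\binom m2\eps^4\Big\}\Big).
\]
Under $\bar P$ we have $\E\sum_k\binom{n_k}2\le n^2/N$, because $p_k\le2/N$. The left side of \eqref{eq:tri}, averaged over $w$ under $\bar P$, equals $\MI(\bZ;Y_1,\dots,Y_n)$. With \eqref{eq:PQ}, we obtain
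\[
\MI(\bZ;Y_1,\dots,Y_n)\le2\log2+2d\,\frac{n\eps^2}{\sqrt N}+d\min\Big\{n\eps^2,\frac{n^2\eps^4}{N}\Big\}.
\]
Since $n\eps^2/\sqrt N\le\min\{n\eps^2,1+n^2\eps^4/N\}$, this proves \eqref{eq:info1}.

Apply Proposition~\ref{prop:reduce} with $O=(Y_1,\dots,Y_n)$. By Proposition~\ref{prop:member} and \eqref{eq:block},
\[
\mathcal R^*\ge\frac{\delta^2d}{8}\gtrsim\min\Big\{d,\frac{\Gamma}{1+\min\{n\lambda,n^2\lambda^2/K\}}\Big\}.
\]
As $\Gamma\ge d$, this implies \eqref{eq:low1}. \qed

\subsection{Proof of \eqref{eq:low2}}

Now put $N=\lfloor K/(24\tau)\rfloor$ and $\alpha^2=4\pi d\lambda$, and take $c_0\le1/(4\pi)$ so that $\alpha\le1$. If $N<12n$, then $K\lesssim n$ and \eqref{eq:low2} follows from \eqref{eq:low1}. If $N\ge12n$ and $n<d^2$, then $\Gamma K/(n\lambda)^2\ge d$, and \eqref{eq:low2} again follows from \eqref{eq:low1}. So assume
\[
\beta:=n/N\le1/12\qquad\text{and}\qquad N\ge12d^2 .
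\]

\paragraph{Step 1: the link.}
Cut $[0,1]$ into $N$ equal blocks. Give block $b$ a uniform coordinate $j_b\in[d]$ and a fair sign $\omega_b$, all independent. Let $U$ be uniform on $[0,1]$, let $b$ be its block, and let $\sigma=-1$ or $+1$ according as $U$ lies in the left or right half of that block. Given $U$, let $Z$ have density
\[
1+\alpha\,\sigma\,\omega_b\sgn(z_{j_b})
\]
with respect to $N(0,I_d)$. Since $\sigma$ averages to zero in each block, $Z\sim N(0,I_d)$ for every choice of the $(j_b,\omega_b)$. The conditional law of $U$ given $Z$ is the kernel that we use in \eqref{eq:constr}.

The label $W=\lceil2NU\rceil$ is uniform on $[2N]$, and
\[
\Cov(\E[Z\mid W])=\frac{2\alpha^2}{\pi}\,\mathrm{diag}(N_1/N,\dots,N_d/N),
\]
where $N_j$ counts the blocks with $j_b=j$. By Chebyshev's inequality, all $N_j$ lie in $[N/(2d),2N/d]$ with probability at least $1-4d^2/N\ge1/2$. We condition the prior on this event. The covariance then has spectrum in $[4\lambda,16\lambda]$.

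Fix a multiple $m$ of $2N$ with $m\ge32n^2$. For any strictly increasing $\psi:[m]\to\mathbb N$, the response
\begin{equation}\label{eq:Ypsi}
Y=\psi(\lceil mU\rceil)+\eta,\qquad \eta\sim\mathrm{Unif}[0,1/2]\text{ independent},
\end{equation}
defines an admissible link with $2N$ intervals.

\paragraph{Step 2: proof of \eqref{eq:info2}.}
Let $R$ be the rank vector of $U_1,\dots,U_n$, and let $Z_{(1)},\dots,Z_{(n)}$ be the $Z_i$ listed in increasing order of $U_i$. By exchangeability, $R$ is independent of this list. So $\MI(\bZ;R)$ is the KL-divergence of the law of the list from the standard Gaussian law $\phi$.

Let $F$ be the $\phi$-density of the list under the unconditioned prior. Under the conditioned prior the density is at most $2F$, so Jensen's inequality gives
\begin{equation}\label{eq:chi}
\MI(\bZ;R)\le\log\Big(4\int F^2\,d\phi\Big).
\end{equation}
If $b_i$ and $\sigma_i$ are the block and sign of the order statistic $U_{(i)}$, then
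\[
F=\E\prod_{i=1}^n\big(1+\alpha\chi_i\sgn(z_{i,j_{b_i}})\big),\qquad \chi_i=\sigma_i\omega_{b_i}.
\]

Call $i\in[n-1]$ a \emph{bond} if $b_i=b_{i+1}$, and let $\pi$ be the set of bonds. A bond requires $U_{(i+1)}-U_{(i)}\le1/N$, and any $t$ uniform spacings have joint density at most $n^t$. Hence
\begin{equation}\label{eq:bond}
\P(S\subset\pi)\le\beta^{|S|}\qquad\text{for every }S\subset[n-1].
\end{equation}
The bonds join $[n]$ into runs. Given the $b_i$, different runs are independent, and the $\sigma_i$ in a run are independent fair signs sorted in increasing order. Thus $F=\E F_\pi$, where $F_\pi$ is a product of probability densities, one for each run.

A run of length one or two contributes the factor $1$. Indeed, the terms of degree one vanish because $\omega_b$ is a fair sign. The term of degree two vanishes because the product of two fair signs has mean zero and is unchanged by sorting.

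Let $\pi'$ be an independent copy of $\pi$, so that $\int F^2d\phi=\E\int F_\pi F_{\pi'}d\phi$. The bonds in $\pi\cup\pi'$ join $[n]$ into intervals, which we call cells. The integral $\int F_\pi F_{\pi'}d\phi$ is a product of nonnegative factors, one for each cell. The factor of a cell $\mathcal C$ equals $1$ unless each of $\pi$ and $\pi'$ has at least two bonds inside $\mathcal C$. In that case call $\mathcal C$ \emph{active}. The factor is always
\[
\E\Big[\prod_{i\in\mathcal C}\big(1+\alpha^2\chi_i\chi_i'\,1\{j_{b_i}=j'_{b'_i}\}\big)\,\Big|\,\pi,\pi'\Big]\le1+2^{|\mathcal C|}\alpha^4/d .
\]
To see the inequality, expand the product. Terms with a single index have mean zero. Every term with two or more indices has expectation at most $\alpha^4/d$, because each indicator has mean $1/d$.

For an interval of length $l$ to be an active cell, each of its $l-1$ inner gaps must be a bond of $\pi$, of $\pi'$, or of both. There are at most $3^l$ such patterns, and each has at least $4\vee(l-1)$ bonds in total. By \eqref{eq:bond}, disjoint intervals of lengths $l_1,\dots,l_t$ are all active cells with probability at most $\prod_i3^{l_i}\beta^{4\vee(l_i-1)}$. Expanding the product over active cells, we get
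\[
\int F^2d\phi\le\prod_{\text{intervals }\mathcal C\subset[n]}\Big(1+6^{|\mathcal C|}\beta^{4\vee(|\mathcal C|-1)}\frac{\alpha^4}d\Big)\le\exp\Big(\frac{Cn\beta^4\alpha^4}{d}\Big),
\]
where we used $\beta\le1/12$. Since $\alpha^4/d\asymp d\lambda^2$, this and \eqref{eq:chi} prove \eqref{eq:info2}.

\paragraph{Step 3: reduction to ranks.}
Take $\delta$ and the prior on $\Theta$ from Proposition~\ref{prop:reduce} with $O=R$. Fix an estimator $\wh B$ and let $\wh\Theta$ be as in \eqref{eq:block}. Projecting it onto the Frobenius ball of radius $\sqrt d$ can only reduce its error, so we may assume $\|\wh\Theta-\Theta\|_F^2\le4d$.

For a set $D=\{y_1<\dots<y_n\}\subset\mathbb N$, let $\wh\Theta_D$ be $\wh\Theta$ applied to the data $(X_i,y_{R_i}+\eta_i)_{i\le n}$. This is a randomized estimator based on $(\bX,R)$, so its Bayes risk is at least $d/2$. For each $n$-subset $S$ of $[m]$, put
\[
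r_S(D)=\E\Big[\|\wh\Theta_D-\Theta\|_F^2\;1\big\{\{\lceil mU_i\rceil:i\le n\}=S\big\}\Big].
\]
Two of the $\lceil mU_i\rceil$ coincide with probability at most $1/64$. Hence $\sum_Sr_S(D)\ge d/2-d/16$ for every $D$.

Colour $D$ by the vector $(r_S(D))_S$, with each entry rounded down to a multiple of $d/(8\binom mn)$. There are finitely many colours. By (F5) there is a set $\{\psi(1)<\dots<\psi(m)\}$ all of whose $n$-subsets have the same colour. Let $D_0$ be one of these subsets, and generate the responses by \eqref{eq:Ypsi} with this $\psi$.

On the event in the definition of $r_S$, we have $\wh\Theta=\wh\Theta_{\psi(S)}$. Therefore
\[
\E\|\wh\Theta-\Theta\|_F^2\ge\sum_Sr_S(\psi(S))\ge\sum_Sr_S(D_0)-\frac d8\ge\frac d4 .
\]
By Proposition~\ref{prop:member}, \eqref{eq:block} and \eqref{eq:info2}, the maximal risk of $\wh B$ is at least
\[
\frac{\delta^2d}{16}\gtrsim\min\Big\{d,\frac{\Gamma}{1+n^5\lambda^2/K^4}\Big\}.
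\]
This implies \eqref{eq:low2}. \qed

\section{Proof of Theorem~\ref{thm:upper}}

Until Section~\ref{app:synth} we consider the estimator $\wh V$ computed from one sample of size $n\ge d\vee6$. Write
\[
\bZ=\bX B,\qquad \bE=\bX-\bZ B^\top\Sigma,\qquad T=\bZ^\top A\bZ,\qquad \Omega=\bZ^\top A^2\bZ .
\]
The rows of $\bE$ are i.i.d.\ centred Gaussian vectors whose covariance has norm at most $M$. They are independent of $\bZ$ and of the responses, and $\bE B=0$. Let $T_+$ be the positive part of $T$. Choose a polar decomposition $A\bZ=Q\,\Omega^{1/2}$ with $Q\in\mathbb O(n,d)$ a function of $A\bZ$.

\subsection{The weights and the noise}

\begin{lemma}\label{lem:A}
We have $\Tr A=0$, $\|A\|_F^2\le2n/a$, $\|A\|\le2/a$, and $\Omega\preceq(2/a)T_++(4/a)\bZ^\top\bZ$.
\end{lemma}

\begin{proof}
The first two claims are immediate from \eqref{eq:weights}. In the order of the ranks, $A$ is a Toeplitz matrix with symbol $2(\cos t-q)/(1-2q\cos t+q^2)$. The symbol increases with $\cos t$ and ranges over $[-2/(1+q),2/a]$. Hence $-2I\preceq A\preceq(2/a)I$. It follows that $(A+2I)((2/a)I-A)\succeq0$, that is, $A^2\preceq(2/a-2)A+(4/a)I$.
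\end{proof}

\begin{lemma}\label{lem:noise}
There is a random variable $\zeta\ge1$, with $\P(\zeta>Ct)\le Ce^{-t}$ for $t\ge1$, such that:
\begin{enumerate}
\item[(a)] $\|\bZ\|^2\le\zeta n$;
\item[(b)] the rows of $\bE^\top Q$ indexed by any set of size at most $2s$ have total squared norm at most $\zeta\Gamma$;
\item[(c)] $|\langle\bE^\top A\bE,D\rangle|\le\zeta\big(\sqrt{n\Gamma/a}\,\|D\|_F+\Gamma\|D\|/a\big)$ for all $D\in\mathcal D$;
\item[(d)] $\|\bX^\top\bX-n\Sigma\|_\circ\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (F4). For (b) and (c), condition on $\bZ$ and the responses. It suffices to consider index sets $J$ of size $2s\wedge p$, and there are at most $e^{2\Gamma}$ of them. For each $J$, the quantity in (b) is stochastically dominated by $M\chi^2_{2sd}$. A union bound proves (b).

For (c) we adapt the covering argument of \citet{cp11}. Let $\mathcal N(D)$ be the norm in parentheses. A matrix $D\in\mathcal D$ supported on $J\times J$ with $\mathcal N(D)\le1$ can be written as $OSO^\top$, where $O\in\mathbb O(|J|,2d)$ and $S$ is diagonal with $\mathcal N(S)\le1$. Take $\frac1{12}$-nets for $O$ in operator norm and for $S$ in the norm $\mathcal N$. By (F4) this gives $e^{O(ds)}$ matrices $D'$ with $\mathcal N(D')\le1$, one of which satisfies $\mathcal N(D-D')\le1/4$.

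The difference $D-D'$ has rank at most $4d$. Its spectral decomposition splits it into two matrices supported on $J\times J$, each of rank at most $2d$ and of $\mathcal N$-norm at most $1/4$. So the supremum of the absolute value of a linear functional over such $D$ is at most twice its maximum over the net.

For fixed $D'$, the variable $\langle\bE^\top A\bE,D'\rangle$ is a Gaussian quadratic form, and it has mean zero because $\Tr A=0$. Its matrix has Frobenius norm at most $M\|A\|_F\|D'\|_F$ and operator norm at most $M\|A\|\|D'\|$. By Lemma~\ref{lem:A} and (F3) with $u$ a large multiple of $t\Gamma$, a union bound over $J$ and the nets proves (c). The same argument with $\bX$ and $I_n$ in place of $\bE$ and $A$, after centring, proves (d).
\end{proof}

\subsection{The signal}

\begin{lemma}\label{lem:signal}
There is $c>0$ such that the number $\nu$ of eigenvalues of $T$ below $\theta=c\,n^2H\lambda/K^2$ satisfies
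\[
\E\nu\lesssim\Psi+\frac{d\log K}{n\lambda}.
\]
\end{lemma}

\begin{proof}
Let $U_i$ be the distribution function of $Y$ evaluated at $Y_i$. Then $U_i$ is uniform on $[0,1]$ and determines $Y_i$ almost surely. Put
\[
\wt Z_i=\Lambda_z^{-1/2}Z_i,\qquad \wt T=\Lambda_z^{-1/2}T\Lambda_z^{-1/2},\qquad
\wt m(u)=\E[\wt Z\mid U=u],\qquad v(u)=\E[\|\wt Z\|^2\mid U=u].
\]
Then $\int\wt m\wt m^\top=I_d$, and $\|\wt Z\|^2\le M\|Z\|^2/\lambda$ by \eqref{eq:Lz}.

\emph{Step 1: the mean.} Fix a unit vector $\beta$, and extend $g=\beta^\top\wt m$ by zero outside $[0,1]$, so that $\|g\|_2=1$. The weight $A_{ij}$ equals $q$ raised to the number of $U$'s strictly between $U_i$ and $U_j$. Therefore
\[
\beta^\top\E\wt T\beta=n(n-1)\iint k(|u-t|)g(u)g(t)\,du\,dt,\qquad k(x)=(1-ax)_+^{n-2}.
\]
As in P\'olya's criterion, write $k(x)=\int_0^\infty(r-x)_+k''(r)\,dr$, where $k''$ is nonnegative and nonincreasing. The double integral then equals
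\[
\int_0^\infty D(r)^2k''(r)\,dr,\qquad\text{where }D(r)^2=\int_\R\Big(\int_x^{x+r}g\Big)^2dx .
\]

Let $\varphi$ be the projection of $g$ onto the step functions on the $K$ equal subintervals of $[0,1]$. By \eqref{eq:sliced}, $\|\varphi\|_2\ge b:=\sqrt{1-1/\tau}$. Put $r_0=b^2/(16K)$. For $0\le t\le r_0$,
\[
\|\varphi(\cdot-t)-\varphi\|_2^2\le4Kt\|\varphi\|_2^2\le b^2\|\varphi\|_2^2/4 .
\]
Hence $\int g(x+t)\varphi(x)\,dx\ge\|\varphi\|_2^2-b\|\varphi\|_2/2\ge b\|\varphi\|_2/2$. Integrating over $t\in[0,r_0]$ and applying the Cauchy--Schwarz inequality gives $D(r_0)\ge br_0/2$.

The triangle inequality in $L^2$ gives $D(r_0)\le D(r)+D(r+r_0)$. Consequently,
\[
\int_0^\infty D(r)^2k''(r)\,dr\ge\frac12\int_0^\infty\big(D(r)^2+D(r+r_0)^2\big)k''(r+r_0)\,dr\ge\frac14D(r_0)^2|k'(r_0)|.
\]
Since $anr_0\le1/16$ and $n\ge6$, we have $|k'(r_0)|\ge H/2$. Thus
\begin{equation}\label{eq:mean}
\E\wt T\succeq2\theta_0I_d\qquad\text{for some }\theta_0=c'n^2H/K^2 .
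\end{equation}

\emph{Step 2: the variance.} Let $\wt T'$ be computed without the $n$-th observation, with the same $q$. Put
\[
S_-=\sum_{i:\,U_i<U_n}A_{in}\wt Z_i,\qquad S_+=\sum_{i:\,U_i>U_n}A_{in}\wt Z_i,\qquad S=S_-+S_+ .
\]
Inserting the $n$-th observation multiplies by $q$ the weight of each pair that straddles it. So
\[
\wt T-\wt T'=\wt Z_nS^\top+S\wt Z_n^\top-a(S_-S_+^\top+S_+S_-^\top).
\]
Given all the $U_i$, the vectors $\wt Z_n,S_-,S_+$ are independent. On either side of $U_n$, the weights are at most $1$ and sum to at most $1/a$. With $\psi=a^{-1}\|\wt m\|^2+v$, it follows that
\[
\E[\|S_\pm\|^2\mid U_1,\dots,U_n]\le\min\Big\{\sum A_{in}\psi(U_i),\ \frac1a\sum A_{in}v(U_i)\Big\},
\]
where the sums run over the relevant side. The first bound separates the conditional mean from the conditional variance, and the second is the Cauchy--Schwarz inequality.

Use the first bound for the terms $\|\wt Z_n\|^2\|S_\pm\|^2$. For $a^2\|S_-\|^2\|S_+\|^2$, use the first bound for $S_-$ and the second for $S_+$. Integrating out the remaining $U$'s, and writing $x=|u-t|$, we get
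\begin{align*}
\E\|\wt T-\wt T'\|_F^2&\lesssim\iint_{[0,1]^2}\big[n(1-ax)^{n-2}+an^2x(1-ax)^{n-3}\big]\psi(u)v(t)\,du\,dt\\
&\lesssim\frac1a\iint_{[0,1]^2}\kappa(x)\,\psi(u)v(t)\,du\,dt,\qquad \kappa(x)=He^{-Hx/4}.
\end{align*}
Let $J_1=\iint\kappa\,\|\wt m(u)\|^2v(t)$ and $J_2=\iint\kappa\,v(u)v(t)$. By (F2), applied to each entry,
\begin{equation}\label{eq:var}
\E\|\wt T-\E\wt T\|_F^2\lesssim\frac na\Big(\frac{J_1}a+J_2\Big).
\end{equation}
The integral of $\kappa$ in either variable is at most $8$, and $\|\wt m\|^2\le v$. Hence
\[
J_1\le J_2\le8\,\E\|\wt Z\|^4\lesssim d^2/\lambda^2 .
\]
For a second bound on $J_1$, put $z=2d+4\log H$. Then $\E(\|Z\|^2-z)_+\le4e^{-z/4}2^{d/2}\le4/H$. Using $\|Z\|^2\le z+(\|Z\|^2-z)_+$, $\kappa\le H$ and $\int\|\wt m\|^2=d$, we get
\[
J_1\le\frac M\lambda(8zd+4d)\lesssim\frac{d(d+\log H)}{\lambda}.
\]

\emph{Step 3: counting eigenvalues.} By \eqref{eq:mean} and the min-max principle, $\wt T$ has at most $\|\wt T-\E\wt T\|_F^2/\theta_0^2$ eigenvalues below $\theta_0$. By \eqref{eq:Lz}, the same bound holds for the number of eigenvalues of $T$ below $\theta=\theta_0\lambda/M$.

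If $K\le n$, then \eqref{eq:var} and the second bound on $J_1$ give
\[
\E\nu\lesssim\frac{d(d+\log K)}{n\lambda}+\frac{d^2K}{n^2\lambda^2}.
\]
If $K>n$, then $a=1$, and $J_1\le J_2$ gives $\E\nu\lesssim d^2K^4/(n^5\lambda^2)$. Since $d^2\le\Gamma$, the lemma follows.
\end{proof}

\subsection{The error from one sample}

\begin{lemma}\label{lem:one}
We have $L(\wh V,B)\le C\zeta^C\Psi+C\nu$.
\end{lemma}

\begin{proof}
Write $\lesssim_\zeta$ for an inequality up to a factor $C\zeta^C$. Let $J$ be the union of the row supports of $B$ and $\wh V$, so that $|J|\le2s$. We delete all coordinates outside $J$ and keep the same symbols. In particular $\Sigma$ and $\wh\Sigma$ now denote $J\times J$ submatrices, whose spectra still lie in $[1/M,M]$. The identities $\bX=\bZ B^\top\Sigma+\bE$ and $\bE B=0$ remain valid. Lemma~\ref{lem:noise} is uniform in $J$, so it applies to this random set.

\emph{Step 1: the covariance error.} Let $\Phi=\wh\Sigma-\Sigma$. The definition of $\wh\Sigma$ and Lemma~\ref{lem:noise}(d) give $n|\langle\Phi,D\rangle|\le2\zeta(\sqrt{n\Gamma}\|D\|_F+\Gamma\|D\|)$ for symmetric $D$ of rank at most $2d$. Take $D=\frac12(\Phi BB^\top+BB^\top\Phi)$, which has $\|D\|\lesssim1$ and $\|D\|_F\lesssim\|\Phi B\|_F$. Then
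\[
n\|\Phi B\|_F^2\lesssim\zeta\big(\sqrt{n\Gamma}\,\|\Phi B\|_F+\Gamma\big),\qquad\text{so}\qquad\|\Phi B\|_F^2\lesssim_\zeta\Gamma/n .
\]
Put
\[
F=\wh\Sigma^{-1/2}\Sigma B,\qquad F_0=\wh\Sigma^{1/2}B,\qquad \Delta=F-F_0=-\wh\Sigma^{-1/2}\Phi B .
\]
The singular values of $F$ and $F_0$ lie in $[1/M,M]$, and $\|\Delta\|_F^2\lesssim_\zeta\Gamma/n$.

For $V$ feasible in \eqref{eq:est}, the matrix $P_V=\wh\Sigma^{1/2}VV^\top\wh\Sigma^{1/2}$ is an orthogonal projection. Let $\wh P=P_{\wh V}$, let $P_*$ be the projection onto $\col(F_0)$, and define
\[
G=F^\top(I-\wh P)F\succeq0,\qquad x=\Tr(T_+G),\qquad y=\Tr G,\qquad \ell=\|\wh P-P_*\|_F^2 .
\]
Because $\wh P$ has rank at most $d$,
\begin{equation}\label{eq:ell}
\ell\le2\|(I-\wh P)P_*\|_F^2\lesssim\|(I-\wh P)F_0\|_F^2\lesssim y+\|\Delta\|_F^2 .
\end{equation}
Also $F_0^\top F_0-I_d=B^\top\Phi B$. Therefore
\begin{equation}\label{eq:loss}
L(\wh V,B)\lesssim\|\wh P-F_0F_0^\top\|_F^2\lesssim\ell+\|B^\top\Phi B\|_F^2\le Cy+C\zeta^C\Gamma/n .
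\end{equation}

\emph{Step 2: the basic inequality.} For feasible $V$, the objective in \eqref{eq:est} equals
\begin{equation}\label{eq:obj}
\Tr(TF^\top P_VF)+2\big\langle\bE^\top A\bZ,\ \wh\Sigma^{-1/2}P_VF\big\rangle+\big\langle\bE^\top A\bE,\ VV^\top\big\rangle .
\end{equation}
Consider the competitor $V_0=BC_*$, where the columns of $C_*$ form a basis of the range of $T_+$, normalized so that $V_0^\top\wh\Sigma V_0=I$. It is feasible, and $\bX V_0=\bZ C_*$. Moreover, $F^\top P_{V_0}F=C_*C_*^\top$ and $(I-P_{V_0})F_0T_+^{1/2}=0$. So its objective is
\[
\Tr(T_+F^\top P_{V_0}F)=\Tr(T_+F^\top F)-\|(I-P_{V_0})\Delta T_+^{1/2}\|_F^2 .
\]
For $\wh V$, the first term of \eqref{eq:obj} is at most $\Tr(T_+F^\top F)-x$. The optimality of $\wh V$ thus gives
\begin{equation}\label{eq:basic}
x\le\|T_+\|\,\|\Delta\|_F^2+2\big\langle\bE^\top A\bZ,\ \wh\Sigma^{-1/2}\wh PF\big\rangle+\big\langle\bE^\top A\bE,\ \wh V\wh V^\top\big\rangle .
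\end{equation}

\emph{Step 3: the three terms.} Lemmas~\ref{lem:A} and~\ref{lem:noise}(a) give
\[
\|T_+\|\lesssim_\zeta n/a,\qquad \|\Omega\|\lesssim_\zeta n/a^2,\qquad \Tr(\Omega G)\lesssim_\zeta(x+ny)/a .
\]
So the first term in \eqref{eq:basic} is $\lesssim_\zeta\Gamma/a$.

In the second term, $\bE B=0$ allows us to replace $\wh PF$ by $\wh PF-F_0=\Delta-(I-\wh P)F$. Using $A\bZ=Q\,\Omega^{1/2}$ and Lemma~\ref{lem:noise}(b), the term is
\[
\lesssim_\zeta\sqrt\Gamma\,\Big(\|\Omega\|^{1/2}\|\Delta\|_F+\sqrt{\Tr(\Omega G)}\Big)\lesssim_\zeta\frac\Gamma a+\sqrt{\frac{\Gamma(x+ny)}a}.
\]

In the third term we may replace $\wh V$ by $V_\perp=\wh\Sigma^{-1/2}(I-P_*)\wh\Sigma^{1/2}\wh V$, since the columns of $\wh V-V_\perp$ lie in $\col(B)$. We have $\|V_\perp\|\lesssim1$ and $\|V_\perp\|_F^2\lesssim\ell$. By Lemma~\ref{lem:noise}(c) and \eqref{eq:ell}, the term is $\lesssim_\zeta\sqrt{n\Gamma y/a}+\Gamma/a$.

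Adding the three bounds and absorbing $\sqrt{\Gamma x/a}$, we find
\[
x\lesssim_\zeta\frac\Gamma a+\sqrt{\frac{n\Gamma y}a}.
\]
On the other hand, computing $\Tr G$ in an eigenbasis of $T$ gives $y\le x/\theta+M^2\nu$. Hence
\[
y\le C\zeta^C\Big(\frac{\Gamma}{a\theta}+\frac{n\Gamma}{a\theta^2}\Big)+2M^2\nu .
\]
The expression in parentheses is of order
\[
\frac{\Gamma K^2}{nH^2\lambda}+\frac{\Gamma K^4}{n^2H^3\lambda^2}.
\]
This is $O(\Psi)$ both when $H=K$ and when $H=n$, because $\lambda\le M$. The lemma now follows from \eqref{eq:loss} and $\Gamma/n\lesssim\Psi$.
\end{proof}

\subsection{Synthesis}\label{app:synth}

We return to the full sample. The loss of $\wh B$ is always at most $4M^2d$. If $\lfloor n/3\rfloor<d\vee6$, then $\Psi\gtrsim d$ and we are done. Otherwise, replacing $n$ by $\lfloor n/3\rfloor$ changes $\Psi$ only by a constant factor.

Suppose that two of the three matrices $\wh V_i\wh V_i^\top$ lie within distance $r$ of $BB^\top$. The closest pair is then at distance at most $2r$ and contains one of these two. So the selected matrix lies within $3r$ of $BB^\top$. Thus $L(\wh B,B)$ is at most $9$ times the median of the three losses. By Lemmas~\ref{lem:noise} and~\ref{lem:one},
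\[
\E L(\wh B,B)\lesssim\Psi+\E\,\mathrm{med}(\nu_1,\nu_2,\nu_3),
\]
where the $\nu_i$ are independent copies of $\nu$. Since $\nu$ is a nonnegative integer,
\[
\E\,\mathrm{med}(\nu_1,\nu_2,\nu_3)\le3\sum_{j\ge1}\P(\nu\ge j)^2\le3\min\{\E\nu,(\E\nu)^2\}.
\]
For $u,w\ge0$ we have $\min\{u+w,(u+w)^2\}\le2u+4w^2$. By Lemma~\ref{lem:signal}, the last display is therefore
\[
\lesssim\Psi+\frac{d^2\log^2K}{n^2\lambda^2}\lesssim\Psi+\frac{\Gamma K}{n^2\lambda^2}\lesssim\Psi .
\]
This proves Theorem~\ref{thm:upper}. \qed

\section{Assisting results}\label{app:facts}

\begin{enumerate}
\item[(F1)] \emph{Information inequalities} \citep{ct06,blm13}.
For probability measures $P$ and $Q$, we have $\E_Pg\le\KL(P\|Q)+\log\E_Qe^g$.
If $G_1,\dots,G_m$ are independent given $X$, then $\sum_j\MI(G_j;O\mid X)\le\MI(G_1,\dots,G_m;O\mid X)$.
If $J$ is uniform on $[r]$ with $r\ge2$, any guess of $J$ based on $O$ is correct with probability at most $(\MI(J;O)+\log2)/\log r$.

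\item[(F2)] \emph{Efron--Stein inequality} \citep[Theorem 3.1]{blm13}.
Let $F$ be a square-integrable function of $n$ independent variables, and let $F_k$ be any square-integrable function of all of them except the $k$-th. Then $\var F\le\sum_k\E(F-F_k)^2$.

\item[(F3)] \emph{Hanson--Wright inequality} \citep{rv13}.
For a standard Gaussian vector $g$, a symmetric matrix $S$ and $u>0$,
\[
\P\big(|g^\top Sg-\Tr S|>C(\sqrt u\,\|S\|_F+u\|S\|)\big)\le2e^{-u}.
\]

\item[(F4)] \emph{Random matrices and nets} \citep{v12}.
An $m\times d$ standard Gaussian matrix $G$ has $\E\|G\|\le\sqrt m+\sqrt d$ and $\P(\|G\|>\sqrt m+\sqrt d+t)\le2e^{-t^2/2}$.
For $N\ge d$, an $N\times d$ matrix of independent fair signs has all its singular values within $C\sqrt d+t$ of $\sqrt N$ with probability at least $1-2e^{-ct^2}$.
Every subset of the unit ball of an $m$-dimensional normed space contains an $\eta$-net of itself with at most $(1+2/\eta)^m$ points.

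\item[(F5)] \emph{Ramsey's theorem} \citep{r30}.
If the $n$-subsets of $\mathbb N$ are coloured with finitely many colours, then some infinite subset of $\mathbb N$ has all its $n$-subsets of one colour.
\end{enumerate}

\end{document}
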